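\documentclass[12pt]{article}
\usepackage{amsmath,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bp}{\mathbf{P}}
\newcommand{\be}{\mathbf{E}}

\begin{document}

\centerline{\Large\bf A SHORT PROOF OF THE STRONG INVARIANCE}
\medskip
\centerline{\Large\bf PRINCIPLE BETWEEN NEAREST NEIGHBOR}
\medskip
\centerline{\Large\bf RANDOM WALK AND BESSEL PROCESS}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textit{Abstract:} Cs\'aki, F\"oldes and R\'ev\'esz showed that
a transient Bessel process and the nearest neighbor (NN) random walk
embedded in it differ at time $n$ by $O(n^{1/4+\varepsilon})$ almost
surely. We derive this from It\^o's formula and one elementary increment
estimate, applied twice. No Bessel functions, moments of exit times or
rates of escape are needed, and the error term improves to
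$O(n^{1/4}(\log n)^{3/4})$. Replacing It\^o's formula by Tanaka's gives
their companion theorem on local times.

\section{Introduction}

By a nearest neighbor (NN) random walk we mean a Markov chain
$X_0=0,X_1,X_2,\ldots$ on the nonnegative integers such that
$$
\bp(X_{n+1}=R\pm1\mid X_n=R)=\frac12\pm p_R,\qquad R=0,1,2,\ldots,
$$
where $p_0=1/2$. When $p_R\sim(2\nu+1)/(4R)$, its continuous counterpart
is the Bessel process of order $\nu$: Lamperti \cite{LA} proved that
$X_{[nt]}/\sqrt n$ converges weakly to this process. Our subject is the
almost sure form of this approximation.

Fix $\nu>0$, put $c=\nu+1/2$, and let $Y(t)=Y_\nu(t)$ be the Bessel
process of order $\nu$ with $Y(0)=0$. Its basic properties are as
follows (see Revuz and Yor \cite{RY}, Chapter XI, \S1).

\medskip\noindent
{\bf Theorem A:} {\it $Y$ is a continuous strong Markov process. Almost
surely $Y(t)>0$ for all $t>0$, $Y(t)\to\infty$ as $t\to\infty$, and
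\begin{equation}\label{sde}
Y(t)=W(t)+A(t),\qquad A(t):=\int_0^t\frac{c}{Y(s)}\,ds,
\end{equation}
where $W$ is a standard Wiener process in the filtration of $Y$. For
$0<a<x<b$, the process started from $x$ reaches $b$ before $a$ with
probability $(a^{-2\nu}-x^{-2\nu})/(a^{-2\nu}-b^{-2\nu})$.}

\medskip
The NN random walk with the same exit probabilities has $p_0=p_1=1/2$ and
\begin{equation}\label{pr}
\frac12+p_R=\frac{(R-1)^{-2\nu}-R^{-2\nu}}{(R-1)^{-2\nu}-(R+1)^{-2\nu}},
\qquad R=2,3,\ldots
\end{equation}
Write $\xi(R,\infty):=\#\{n\ge0:\,X_n=R\}$ for its total local time.
Let $\eta(x,t)$ be the local time of $Y$, that is, the continuous density
at $x>0$ of its occupation measure up to time $t$, with respect to
Lebesgue measure. The next classical fact (see Borodin and Salminen
\cite{BS}) will be needed only for Theorem \ref{local}.

\medskip\noindent
{\bf Theorem B:} {\it For $x>0$, $\eta(x,\infty)$ is exponentially
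distributed with mean $x/\nu$.}

\medskip
We give new proofs of two results of Cs\'aki, F\"oldes and R\'ev\'esz
\cite{CFR}. The first is their main theorem, which they state with the
error term $O(n^{1/4+\varepsilon})$.

\begin{theorem}\label{main}
For every $\nu>0$, the probability space of $Y$ carries an NN random walk
$\{X_n\}$, with $p_0=p_1=1/2$ and $p_R$ given by {\rm(\ref{pr})}, such
that as $n\to\infty$
$$
Y(n)-X_n=O\bigl(n^{1/4}(\log n)^{3/4}\bigr)\qquad{\rm a.s.}
$$
In particular, $Y(n)-X_n=O(n^{1/4+\varepsilon})$ a.s.\ for every
$\varepsilon>0$.
\end{theorem}

\begin{theorem}\label{local}
For the same pair of processes, as $R\to\infty$ through the integers,
$$
\xi(R,\infty)-\eta(R,\infty)=O(R^{1/2}\log R)\qquad{\rm a.s.}
$$
\end{theorem}

We keep the construction of \cite{CFR}: $X_n=Y(t_n)$, where $t_n$ is the
time at which $Y$ completes its $n$-th unit step. As in Strassen's
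\cite{ST} use of the Skorokhod embedding, one has to bound first $t_n-n$
and then $Y(t_n)-Y(n)$. In \cite{CFR} the mean and the variance of the
duration of a step are estimated from its Laplace transform, by
expanding modified Bessel functions. Summing the errors requires a lower
bound on $X_n$, which comes from the exact law of $\xi(R,\infty)$. The
second bound rests on the Dvoretzky--Erd\H{o}s test for $Y$ and on the
Cs\"org\H{o}--R\'ev\'esz theorem on Wiener increments. We know of no other
proof in the literature. The embedded walk was later used by Alexander
\cite{AL} for local limit theorems in the recurrent case. For related
embeddings in general diffusions, Ankirchner, Kruse and Urusov \cite{AKU}
and Anagnostakis, Lejay and Villemonais \cite{ALV} obtained rates in
Wasserstein distance. In their schemes the step sizes or the time steps
are fitted to the expected exit times.

Here we never estimate the duration of a step. Since $n$ is the sum of
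the squared steps and $t_n$ is the quadratic variation of $Y$ on
$[0,t_n]$, we have $n-t_n=2\int_0^{t_n}H\,dY$ with $|H|\le1$. Thus both
quantities to be bounded are integrals of bounded processes with respect
to $Y$. In such an integral the drift is harmless, because a pathwise
inequality controls the increments of $A$ by those of $W$, however close
$Y$ is to zero.

These devices have antecedents. The identity for squared increments
between level crossing times underlies the pathwise construction of
quadratic variation by Bichteler \cite{BI} and Karandikar \cite{KA}; see
Sz\'ekely and Szabados \cite{SS} for walks embedded in continuous local
martingales. Lemma \ref{drift} is a real-variable analogue of the usual
bound on the size of a Loewner hull (Lawler \cite{LW}, Chapter 4).
Counting crossings by Tanaka's formula is the standard route to L\'evy's
downcrossing theorem (\cite{RY}, Chapter VI, \S1; see Khoshnevisan
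\cite{KH} for exact rates).

Section 2 contains the increment estimate. Theorems \ref{main} and
\ref{local} are proved in Sections 3 and 4.

\section{Preliminaries}

We recall the exponential inequality for martingales (\cite{RY}, Chapter
IV, \S3).

\medskip\noindent
{\bf Theorem C:} {\it If $N$ is a continuous local martingale with
$N(0)=0$, then for $x,v>0$}
$$
\bp\Bigl(\sup_{t\ge0}|N(t)|>x,\ \langle N\rangle_\infty\le v\Bigr)
\le2e^{-x^2/(2v)}.
$$
This is the maximal inequality for the positive supermartingales
$\exp(\pm\lambda N-\lambda^2\langle N\rangle/2)$ with $\lambda=x/v$.

\begin{lemma}\label{drift}
Almost surely, for all $0\le s\le t$,
$$
0\le A(t)-A(s)\le\max_{s\le u\le t}|W(u)-W(s)|+\sqrt{2c(t-s)}.
$$
\end{lemma}

\noindent{\bf Proof:} Clearly $A$ is increasing. Call the maximum $m$ and
put $a(u):=A(u)-A(s)-m$ for $s\le u\le t$. By (\ref{sde}),
$Y(u)\ge Y(u)-Y(s)\ge a(u)$, so $Y(u)\ge a^+(u):=\max(a(u),0)$. Since
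$a^+(s)=0$ and $da=dA$,
$$
\frac12\,(a^+(t))^2=\int_s^ta^+\,dA\le\int_s^tY\,dA=c(t-s).
\qquad\Box
$$

Below, $C$ stands for an almost surely finite random constant, not
necessarily the same at each occurrence. Set
$$
g(s,t):=\sqrt{(t-s+1)\log(t+2)}.
$$

\begin{lemma}\label{incr}
Let $H$ be a predictable process with $|H|\le1$. Then almost surely
$$
\Bigl|\int_s^tH\,dY\Bigr|\le C\,g(s,t)\qquad\mbox{for all }0\le s\le t.
$$
\end{lemma}

\noindent{\bf Proof:} For integers $0\le i<j$, Theorem C with $v=j-i$
gives
$$
\bp\Bigl(\max_{i\le u\le j}\Bigl|\int_i^uH\,dW\Bigr|>3g(i,j)\Bigr)
\le2(j+2)^{-9/2}.
$$
This is summable over all pairs $i<j$. By the Borel--Cantelli lemma only
finitely many of these events occur, so the maximum is at most
$Cg(i,j)$ for every pair. Given real $s\le t$, take $i=[s]$, $j=[t]+1$,
and write $\int_s^t=\int_i^t-\int_i^s$. As $g(i,j)\le3g(s,t)$, we obtain
\begin{equation}\label{mart}
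\Bigl|\int_s^tH\,dW\Bigr|\le C\,g(s,t)\qquad\mbox{for all }0\le s\le t.
\end{equation}
The case $H\equiv1$ of (\ref{mart}) bounds the maximum in Lemma
\ref{drift} by $Cg(s,t)$, because $g$ increases in its second argument.
Hence
$$
\Bigl|\int_s^tH\,dA\Bigr|\le A(t)-A(s)\le C\,g(s,t).
$$
Adding this to (\ref{mart}) proves the lemma. $\Box$

\section{Proof of Theorem 1.1}

Let $t_0:=0$ and
$$
t_{n+1}:=\inf\{t>t_n:\,|Y(t)-Y(t_n)|=1\},\qquad X_n:=Y(t_n).
$$
These stopping times are finite since $Y(t)\to\infty$, and
$t_n\to\infty$ since $Y$ is continuous. By the strong Markov property and
the exit probabilities in Theorem A, $\{X_n\}$ is an NN random walk
satisfying (\ref{pr}). It has $p_0=p_1=1/2$ because $Y(t)>0$ for $t>0$.

Define $H(0):=0$ and $H(s):=Y(s)-X_k$ for $t_k<s\le t_{k+1}$. This
process is adapted and left-continuous, hence predictable, and $|H|\le1$.
By It\^o's formula,
$$
1=(Y(t_{k+1})-Y(t_k))^2=2\int_{t_k}^{t_{k+1}}H\,dY+(t_{k+1}-t_k).
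$$
Summing over $k<n$, we get
\begin{equation}\label{clock}
n-t_n=2\int_0^{t_n}H\,dY.
\end{equation}

Lemma \ref{incr} holds for all $s\le t$ simultaneously, so it may be used
at random times. Applied to (\ref{clock}), it gives
$|n-t_n|\le Cg(0,t_n)=o(t_n)$. Therefore $t_n/n\to1$, and the same bound
now reads
\begin{equation}\label{tn}
t_n-n=O\bigl(\sqrt{n\log n}\,\bigr)\qquad{\rm a.s.}
\end{equation}
Apply the lemma once more, with integrand $1$, between the times $n$ and
$t_n$. Almost surely
\begin{equation}\label{last}
|Y(n)-X_n|\le C\sqrt{(|t_n-n|+1)\log(n+t_n+2)},
\end{equation}
and by (\ref{tn}) the right-hand side is $O(n^{1/4}(\log n)^{3/4})$.
$\Box$

\medskip\noindent
{\bf Remark:} The law of the iterated logarithm gives a little more. The
martingale $\int_0^tH\,dW$ is a Wiener process evaluated at a time not
exceeding $t$, so it is $O(\sqrt{t\log\log t})$ a.s. So is $A(t)$, by
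Lemma \ref{drift} with $s=0$. Then (\ref{clock}) gives
$t_n-n=O(\sqrt{n\log\log n})$, and (\ref{last}) yields
$$
Y(n)-X_n=O\bigl(n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4}\bigr)
\qquad{\rm a.s.},
$$
the rate found by Strassen \cite{ST} for i.i.d.\ summands with a finite
fourth moment.

\section{Proof of Theorem 1.2}

We repeat the derivation of (\ref{clock}) with the absolute value in
place of the square. Fix an integer $R\ge2$ and define the predictable
process
$$
K_R(s):=I\{X_k=R\}\,{\rm sgn}(Y(s)-R),\qquad t_k<s\le t_{k+1},
$$
with $K_R(0):=0$. For every $k$,
$$
I\{X_k=R\}=\int_{t_k}^{t_{k+1}}K_R\,dY+\eta(R,t_{k+1})-\eta(R,t_k).
$$
Indeed, on $\{X_k=R\}$ this is Tanaka's formula for $|Y-R|$. On
$\{X_k\ne R\}$ the process does not visit $R$ during $[t_k,t_{k+1})$, so
its local time at $R$ does not grow and both sides vanish. By transience
$X_k=R$ for only finitely many $k$, and summation gives
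\begin{equation}\label{tanaka}
\xi(R,\infty)-\eta(R,\infty)=\int_0^\infty K_R\,dW+\int_0^\infty K_R\,dA.
\end{equation}
Let
$$
T_R:=\int_0^\infty I\{|Y(s)-R|\le1\}\,ds
=\int_{R-1}^{R+1}\eta(x,\infty)\,dx.
$$
Since $|K_R|\le I\{|Y-R|\le1\}$, the first integral in (\ref{tanaka}) has
quadratic variation at most $T_R$, and the second is at most
$cT_R/(R-1)$ in absolute value. By Jensen's inequality and Theorem B,
$$
\be\,e^{\nu T_R/(8R)}
\le\frac12\int_{R-1}^{R+1}\be\,e^{\nu\eta(x,\infty)/(4R)}\,dx
=\frac12\int_{R-1}^{R+1}\frac{dx}{1-x/(4R)}\le2.
$$
Put $v_R:=16\nu^{-1}R\log R$. Markov's inequality and Theorem C give,
respectively,
$$
\bp(T_R>v_R)\le\frac2{R^2},\qquad
\bp\Bigl(\Bigl|\int_0^\infty K_R\,dW\Bigr|>2\sqrt{v_R\log R},\
T_R\le v_R\Bigr)\le\frac2{R^2}.
$$
By the Borel--Cantelli lemma and (\ref{tanaka}), almost surely for all
large $R$
$$
|\xi(R,\infty)-\eta(R,\infty)|\le2\sqrt{v_R\log R}+\frac{c\,v_R}{R-1}
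=O(R^{1/2}\log R).\qquad\Box
$$

\end{document}
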